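# On the ground states of supersymmetric fermions on the square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the supersymmetric hard-core fermion model of Fendley, Schoutens and de Boer on the square lattice. For every finite region with $N$ sites and perimeter $p$, and for every boundary condition, we prove that the logarithm of the number of zero-energy states is $O(p\log(2+N/p))$. We also prove that every such state has between $N/5-O(p)$ and $N/4+O(p)$ fermions. Thus the ground-state entropy per site vanishes in the infinite-volume limit however this limit is taken, and the possible fillings are exactly those in $[1/5,1/4]$. On rectangular tori we remove the logarithm: the $L\times L$ torus has $\exp(\Theta(L))$ ground states for all large $L$. These results are bounds on the Betti numbers of independence complexes of square grids.

## 1 Introduction

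Supersymmetry can be realized by interacting lattice fermions without any boson field. Moriya [16] gave such systems a $C^*$-algebraic formulation and noted that cluster points of finite-volume supersymmetric states are supersymmetric states of the infinite system. This leaves the question of how many finite-volume states there are, and which densities they have.

The question has been studied most for the hard-core model of Fendley, Schoutens and de Boer [7]. On several two-dimensional lattices its ground-state entropy is extensive, a phenomenon called superfrustration [2, 4, 8]. The square lattice was observed to behave differently [9]. Jonsson [12] expressed its Witten index on a torus through rhombus tilings, whose number grows only exponentially in the linear size. He also constructed ground states at every rational filling in $[1/5,1/4]$ [13]. The resulting picture, put forward in [10], is that the square lattice has subextensive entropy and has ground states only at these fillings.

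An index gives no upper bound on the number of ground states, and this picture has been established only in special geometries.

- Huijse and Schoutens [11] counted the ground states on tori with periods $(m,-m)$ and $(v_1,v_2)$, where $3\mid v_1+v_2$. These include the $L\times L$ torus when $3\mid L$.
- Bousquet-Mélou, Linusson and Nevo [3] treated regions with straight diagonal boundaries.
- For ordinary rectangles the answer is known up to width six; see [15] and the references there.

The general upper bounds of Engström [6] are exponential in the area. To our knowledge, no bound $\exp(o(L^2))$ was known even for the $L\times L$ square with free boundary. Such a bound does not follow from the solved cases, because the number of ground states is not monotone in the region.

In this paper we prove the picture for all regions. Let $b_k(G)$ be the number of zero-energy states with $k$ fermions on a finite set $G\subset\mathbb Z^2$, and let $b(G)=\sum_k b_k(G)$. Theorem 4.3 states that
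$$
\log b(G)\le C|\partial G|\log\Bigl(2+\frac{|G|}{|\partial G|}\Bigr),
$$
$$
b_k(G)=0\quad\text{unless}\quad \frac{|G|}5-C|\partial G|\le k\le\frac{|G|}4+C|\partial G| .
$$
It includes the corresponding statement for every torus. Theorem 5.3 gives the sharper bound $\log b\le C\max(m,n)$ for every $m\times n$ torus.

Several ingredients come from earlier work. We use the branching method of [3], the fold lemma of [5], and the rhombus steps of [12]. The closest precedent for our main argument is due to Adamaszek [1]. He computed Witten indices of even cylinders with free ends by a recursion in which one branch preserves an invariant and the other lowers it. Our rule 8 below is a form of that mechanism. What is new here is a closed system of rules that accepts arbitrary boundary data, and a rigidity lemma for diagonal channels. The latter extends the peeling of diagonal chains used in [3, 11].

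The paper is arranged as follows. Sect. 2 fixes notation and Sect. 3 gives an informal overview. Sect. 4 treats arbitrary regions and Sect. 5 treats rectangular tori. Sect. 6 gives examples showing sharpness and draws the conclusion for infinite-volume states. Sect. 7 is a summary.

## 2 Notation

### 2.1 The model

Let $G$ be a finite graph. Write $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$. With spinless fermion operators $a_v,a_v^*$, put
$$
\Pi_v=\prod_{w\in N(v)}(1-a_w^*a_w),\qquad Q=\sum_{v\in G}a_v\Pi_v,\qquad H=\{Q,Q^*\}.
$$
We restrict these operators to the hard-core subspace, which is spanned by the independent sets of $G$. On this subspace $Q=\sum_v a_v$.

Let $b_k(G)$ be the dimension of $\ker H$ in the $k$-fermion sector. Since $Q^2=0$, it is the dimension of the homology of $Q$ in degree $k$. Equivalently, it is the reduced Betti number $\tilde\beta_{k-1}$ of the independence complex of $G$. Put
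$$
P_G(z)=\sum_k b_k(G)z^k,\qquad b(G)=P_G(1).
$$
The empty graph has $P=1$. We call $G$ *acyclic* if $P_G=0$. Inequalities between polynomials are coefficientwise.

A finite set of lattice sites is identified with the graph it induces. Its boundary $\partial G$ is the set of lattice edges with exactly one end in $G$. Fixing a configuration outside a region $\Lambda$ deletes some boundary sites of $\Lambda$ and leaves a set $G$ with $|\partial G|\le 4|\partial\Lambda|$. Hence statements about all $G$ include all boundary conditions.

The letter $C$ and the symbols $O(\cdot)$ refer to absolute constants.

### 2.2 Elementary reductions

The following facts are standard; see [3, 5, 14].

**Lemma 2.1.**

(a) For every vertex $v$, we have $P_G\le P_{G-v}+zP_{G-N[v]}$.

(b) $P$ is multiplicative under disjoint unions. A graph with an isolated vertex is acyclic.

(c) (Leaf.) If $N(v)=\{w\}$, then $P_G\le zP_{G-N[w]}$.

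(d) (Fold.) If $v\ne w$ and $N(v)\subset N(w)$, then $P_G\le P_{G-w}$.

(e) A path whose number of vertices is $1$ modulo $3$ is acyclic.

*Proof.* The configurations with $v$ empty form a subcomplex. The quotient is the complex of $G-N[v]$, shifted by one degree. This gives (a). Part (b) is the Künneth formula together with the case of a single vertex. For (c) and (d), apply (a) at $w$; in one of the two terms $v$ is isolated. Part (e) follows by iterating (c). ∎

To *delete* $v$ is to pass to $G-v$. To *occupy* $v$ is to pass to $G-N[v]$ and record a factor $z$. To *decide* $v$ is to consider both outcomes, as in (a). We write $v\Rightarrow w$ for an application of (c). An application of (d) is called *folding $w$ by $v$*.

## 3 Overview

This section is informal and is not used in the proofs.

In Jonsson's tilings, neighbouring particles differ by one of the steps
$$
u=(1,2),\qquad U=(2,1),\qquad d=(1,-2),\qquad D=(2,-1).
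$$
Suppose that everything below a chain of such particles has been removed. At a valley $du$, $dU$ or $Du$ of the chain there is a leaf. It forces the fourth corner of a rhombus to be occupied, so the two steps change places and no choice is made. At a valley $DU$ there are two outcomes, $UD$ and $udud$.

The second outcome increases the number of descending steps. This number is bounded by the width of the system. So the second outcome can occur only $O(L)$ times among the $O(L^2)$ steps of a sweep. This is the source of the bound $\exp(O(L\log L))$. The rhombi have areas $4$ and $5$, which accounts for the range of fillings.

A general boundary does not produce such a chain. It emits defects that travel through the bulk. We shall see that two more letters suffice to describe them, and that the number of descending steps still controls all branching.

## 4 Ground states in arbitrary regions

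In Sects. 4.1–4.3 we work on the cylinder $\mathbb Z_m\times\mathbb Z$ with $m\ge12$.

### 4.1 Frontiers

Let $g:\mathbb Z_m\to\mathbb Z$ satisfy $|g(x+1)-g(x)|\le2$. Define
$$
h(x)=\max\{g(x)+2,\ g(x-1)+1,\ g(x+1)+1\},\qquad R(g)=\{(x,y):y\ge h(x)\}.\tag{4.1}
$$
Thus $R(g)$ consists of the sites above the closed neighbourhoods of all the points $(x,g(x))$. These points only describe a region and need not be particles. We always have $h(x)\in\{g(x)+2,\,g(x)+3\}$.

A *frontier* $w$ is such a function $g$ together with a division of its cyclic sequence of increments into the following letters.

| letter | $u$ | $U$ | $V$ | $d$ | $D$ | $e$ | $c$ | $f$ |
|---|---|---|---|---|---|---|---|---|
| increments | $2$ | $0,1$ | $1,0$ | $-2$ | $-1,0$ | $-1$ | $1$ | $0$ |

A point $(x,g(x))$ where two letters meet is a *junction*. For a finite set $G$ we put $G_w=G\cap R(g)$. Define
$$
\Phi(w)=\#\{\text{letters }d,D\}-2\,\#\{\text{letters }c,f\}.
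$$
Then $-2m\le\Phi(w)\le m$.

### 4.2 Local rules

Choose a junction, called the *base point*, and move it to the origin. Its *window* is $W=\{|x|\le5,\ |y|\le6\}$.

In the table below the base column is printed in bold. An entry $j^+$ means $j$ or $j+1$, depending on the adjacent letter. If it appears both before and after a step, its value is unchanged. In rule 9, $a$ is any of $u,U,V,c,f$, and
$$
U'=V'=D,\qquad c'=e,\qquad f'=d.
$$

| | rule | $h$ before | operations | $h$ after |
|---|---|---|---|---|
| 1 | $du\to ud$ | $4^+,\mathbf3,4^+$ | $(0,3)\Rightarrow(0,4)$ | $5,6,5$ |
| 2 | $dU\to Ud$ | $4^+,\mathbf3,2,3^+$ | $(1,2)\Rightarrow(1,3)$ | $4^+,4,5,4$ |
| 3 | $Du\to uD$ | $3^+,2,\mathbf3,4^+$ | $(-1,2)\Rightarrow(-1,3)$ | $4,5,4,4^+$ |
| 4 | $DV\to VD$ | $3^+,2,\mathbf2,3,3^+$ | fold $(-1,3)$ by $(0,2)$; $(-1,2)\Rightarrow(0,2)$ | $3^+,4,4,3,3^+$ |
| 5 | $eU\to Ve$ | $3^+,\mathbf2,2,3^+$ | fold $(0,3)$ by $(1,2)$; $(0,2)\Rightarrow(1,2)$ | $3^+,4,4,3^+$ |
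| 6 | $eV\to uee$ | $3^+,\mathbf2,3,3^+$ | $(0,2)\Rightarrow(0,3)$ | $4,5,4,3^+$ |
| 7 | $eu\to U$ | $3^+,\mathbf3,4^+$ | none | unchanged |
| 8 | $DU\to UD$ | $3^+,2,\mathbf2,2,3^+$ | occupy $(0,2)$ | $3^+,3,4,3,3^+$ |
| | or $udud$ | | delete $(0,2)$; $(\pm1,2)\Rightarrow(\pm1,3)$ | $4,5,4,5,4$ |
| 9 | $dVa\to Vda$ | $4^+,\mathbf3,3,3^+$ | delete $(0,4)$; $(0,3)\Rightarrow(1,3)$ | $4^+,5,5,4$ |
| | or $uDa'$, if $a\ne u$ | | occupy $(0,4)$; $(1,3)\Rightarrow(2,3)$ | $5,6,5,5$ |
| 10 | $dc\to D$ | $4^+,\mathbf3,3^+$ | none | unchanged |
| 11 | $df\to ee$ | $4^+,\mathbf3,2^+$ | none | unchanged |
| 12 | $Dc\to eU$ | | none ($g$ is unchanged) | unchanged |
| 13 | $ef\to D$ | | none ($g$ is unchanged) | unchanged |
| 14 | $ec\to ud$ | $3^+,\mathbf2,3^+$ | $(0,2)\Rightarrow(0,3)$ | $4,5,4$ |
| 15 | $Df\to Ud$ | $3^+,2,\mathbf2,2^+$ | occupy $(0,2)$ | $3^+,3,4,3$ |
| | or $ude$ | | delete $(0,2)$; $(-1,2)\Rightarrow(-1,3)$ | $4,5,4,2^+$ |
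| 16 | $ff\to ce$ | $2^+,\mathbf2,2^+$ | delete $(0,2)$ | $2^+,3,2^+$ |
| | or $ud$ | | occupy $(0,2)$ | $3,4,3$ |

**Lemma 4.1.** Suppose that $W\cap R(g)\subset G$ and that one of the rules applies at the base point. Then
$$
P_{G_w}\le\sum_{w'}z^{k(w')}P_{G_{w'}},
$$
where $w'$ runs over the outcomes of the rule and $k(w')\le2$ is the number of vertices occupied. Moreover:

(i) No outcome lowers $g$ in any column.

(ii) The first outcomes of rules 1–9 preserve $\Phi$ and strictly raise $g$ in the base column. We call them *regular*.

(iii) Every other outcome raises $\Phi$ by at least $1$.

*Proof.* The columns "before" and "after" are computed from (4.1) for the two sides of each rule. The listed operations are instances of Lemma 2.1, and they remove exactly the sites between the two profiles.

For example, in rule 2 the values of $g$ in columns $-1,\dots,2$ are $2,0,0,1$. Then $(1,2)$ has the single neighbour $(1,3)$. Occupying it removes $(1,2)$, $(1,3)$, $(1,4)$, $(0,3)$, and $(2,3)$ if present. The result is the region of the function with values $2,2,3,1$, which is the word $Ud$.

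Only the second outcome of rule 9 involves a further column. Occupying $(0,4)$ removes $(0,3)$ and $(1,4)$, so $(2,3)$ is the only possible neighbour of $(1,3)$. If $a=u$, then $h(2)=4$. In this case $(1,3)$ is isolated and the term vanishes. Otherwise $h(2)=3$, and occupying $(2,3)$ replaces $h(3)$ by $\max\{h(3),4\}$. The new values of $g$, starting in column $-1$, are $2,4,3,3$, followed by

- $2,2$ if $a=U$ or $a=V$;
- $2$ if $a=c$;
- $1$ if $a=f$.

These give the required profile and spell $uDa'$.

Statements (i)–(iii) are read off from the words. ∎

Near $\partial G$ we use a cruder step. Suppose the base point is a global minimum of $g$, so that $h\ge2$ everywhere. Let $g'$ and $g''$ be obtained by changing $g(0)$ to $1$ and to $2$, respectively. Then $R(g')=R(g)\setminus\{(0,2)\}$. If $(0,2)\in R(g)$, then also $R(g'')=R(g)\setminus N[(0,2)]$. Hence, for any $G$,
$$
P_{G_w}\le P_{G_{w'}}+zP_{G_{w''}},\tag{4.2}
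$$
where the second term is omitted if $(0,2)\notin G_w$. To form $w'$ and $w''$ we rewrite the two letters at the base point as letters of width one. This *plain step* raises $g(0)$ and lowers $\Phi$ by at most $10$.

### 4.3 The sweep

**Proposition 4.2.** Let $G$ be a nonempty finite subset of the cylinder, and put $p=|\partial G|+m$. Then
$$
\log b(G)\le Cp\log(2+|G|/p),
$$
and $b_k(G)=0$ unless $|G|/5-Cp\le k\le|G|/4+Cp$.

*Proof.* **Choice of base point.** Every frontier has a junction at which $g$ is minimal and one of the rules applies. If the word is $f^m$, use rule 16.

Otherwise, note that each letter attains its minimum at an endpoint. Take a minimal junction and move left across any letters $f$. We reach a minimal junction with $d$, $D$ or $e$ on its left, and with $u$, $U$, $V$, $c$ or $f$ on its right.

The table covers all fifteen pairs, except that $dV$ requires the next letter to be different from $d$, $D$ and $e$. By minimality the next letter is not $d$. If it is $D$ or $e$, its right end is another minimal junction, and a rule applies there. Fix one such base point for every frontier.

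**The tree.** Start from a constant function $g$, two rows below the lowest row of $G$, so that $G_w=G$. At each frontier take one of three kinds of step.

- *Interior step:* if $W\subset G$, apply the rule.
- *Exterior step:* if $W\cap G=\emptyset$, replace $w$ by the first outcome of the rule. This does not change $G_w$, and nothing is occupied.
- *Boundary step:* otherwise, take the plain step.

Stop when $\min g$ exceeds the highest row of $G$. Then $G_w$ is empty.

Along a branch $g$ never decreases. Hence a given site is the base point of at most one regular or boundary step. There are therefore at most $C|\partial G|$ boundary steps and at most $|G|$ regular interior steps.

Only boundary steps lower $\Phi$, and $\Phi$ stays in $[-2m,m]$. So at most $3m+C|\partial G|$ steps raise $\Phi$. In particular the tree is finite. By Lemma 4.1 and (4.2),
$$
P_G(z)\le\sum_{\text{branches}}z^{k},\tag{4.3}
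$$
where $k$ is the total number of vertices occupied along the branch.

Call a step *special* if it is a boundary step or a non-regular interior step. Every branch has at most $K$ special steps, where $K$ is an integer of the form $Cp$.

**The number of branches.** Encode a branch by writing $0$ for each regular interior step, and $1$ or $2$ for the outcome chosen at each special step. Exterior steps involve no choice. After padding with zeros we get distinct words of length $|G|+K$, each with at most $K$ nonzero symbols. Thus
$$
b(G)\le\sum_{j\le K}\binom{|G|+K}{j}2^j\le\Bigl(\frac{6(|G|+K)}{K}\Bigr)^{K}.
$$
This is the first assertion.

**The number of fermions.** Put
$$
A(w)=\#\{(x,y)\in G:y\le g(x)\}+\#\{\text{letters $e$ whose left end lies in }G\}.
$$
Along a branch, $A$ goes from $0$ to $|G|$. Exterior steps do not change it, and special steps change it by $O(1)$. For regular interior steps we have:

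| rule | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| increase of $A$ | 4 | 5 | 5 | 4 | 4 | 5 | 0 | 4 | 5 |
| vertices occupied | 1 | 1 | 1 | 1 | 1 | 1 | 0 | 1 | 1 |

Therefore $4k-Cp\le|G|\le5k+Cp$ for every exponent $k$ in (4.3). ∎

### 4.4 Entropy and filling

**Theorem 4.3.** There is an absolute constant $C$ with the following property. Let $G$ be either

(a) a nonempty finite subset of $\mathbb Z^2$, with $p=|\partial G|$; or

(b) a torus $\mathbb Z^2/(\mathbb Z\lambda_1+\mathbb Z\lambda_2)$ whose nonzero periods all have length greater than $2$, with $p=|\lambda_1|+|\lambda_2|$.

Then
$$
\log b(G)\le Cp\log\Bigl(2+\frac{|G|}{p}\Bigr),
$$
and $b_k(G)=0$ unless
$$
\frac{|G|}{5}-Cp\le k\le\frac{|G|}{4}+Cp .
$$

*Proof.* (a) A connected $G$ has width at most $p/2$. It therefore embeds in the cylinder with $m=p+12$, and Proposition 4.2 applies. For a disconnected $G$, multiply the polynomials of the components. The quantities $|G|$, $p$ and $k$ are additive, and by concavity
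$$
\sum_i p_i\log(2+|G_i|/p_i)\le p\log(2+|G|/p).
$$

(b) Take the sites of a fundamental parallelogram, and decide the $O(p)$ sites that have a neighbour outside it. This gives $2^{O(p)}$ outcomes, each with $O(p)$ occupied vertices. Each outcome is a subset of $\mathbb Z^2$ with $|G|-O(p)$ sites and boundary $O(p)$. Apply (a), noting that $p\log(2+|G|/p)$ is increasing in both $p$ and $|G|$. ∎

**Remark 4.4.** An $L\times L$ square has at most $\exp(CL\log L)$ ground states for every boundary condition. For fixed $m\ge12$, Proposition 4.2 also shows that the $m\times n$ cylinder has at most $(2+n)^{Cm}$ ground states. The same follows for the $m\times n$ torus by deciding one row. These bounds are polynomial in $n$.

**Remark 4.5.** Only Lemma 2.1 has been used. Hence the bounds hold for homology with coefficients in any field.

## 5 Periodic boundary conditions

The logarithm in Theorem 4.3 comes from the positions of the special steps. On a rectangular torus the sweep must return to the cut from which it started. We show that this allows the second outcome of rule 8 only a bounded number of times.

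### 5.1 Caps

In Sects. 5.1 and 5.2 we use the coordinates $s=x+y$ and $t=y-x$, written in square brackets. We call $s$ the *level*. The words "column", "left" and "right" refer to $t$. The neighbours of $[s,t]$ are the four sites $[s\pm1,t\pm1]$, and $u=[3,1]$, $U=[3,-1]$.

A *cap* is a sequence of sites whose successive differences are $[0,2]$, $[1,3]$ or $[-1,3]$. We call these steps *flat*, *rising* and *falling*. The last two are *kinks*. Read backwards, a cap is a word in $e,d,D$. A site is *beyond* the cap if it lies above the closed neighbourhoods of the points of the cap.

**Lemma 5.1.** Let $p$ and $q$ be sites with $|s(p)-s(q)|\le1$ and $t(q)-t(p)\ge20$, whose closed neighbourhoods have been removed. Put $\sigma=\max\{s(p),s(q)\}$, and decide all remaining vertices of level $\sigma$ between $p$ and $q$. Then each outcome determines a cap from $p$ to $q$ with the following property. Between $p$ and $q$, a site of level greater than $\sigma$ escapes these removals exactly when it is beyond the cap.

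*Proof.* Mark the sites of level $\sigma+1$ that are adjacent to an occupied site of level $\sigma$, counting $p$ and $q$ as occupied. The marked sites come in runs of length at least two. Take the points $[\sigma,t]$ for which both $[\sigma+1,t\pm1]$ are marked, and the points $[\sigma-1,t]$ for which $[\sigma+1,t]$ is unmarked. In order of $t$ they form the required cap. ∎

### 5.2 Rigidity of channels

Let $(p_i)$ and $(q_i)$ be paths with steps $u$ and $U$, which we call *walls*. Assume that
$$
|s(p_i)-s(q_i)|\le1,\qquad \ell_i:=t(q_i)-t(p_i)\ge20.
$$
The *channel* $\Gamma$ consists of the sites between the two walls, with the following removed:

- all the sets $N[p_i]$ and $N[q_i]$;
- the site $q_i+[0,-2]$, for every $i$ with $q_i-q_{i-1}=u$.

**Lemma 5.2.** Let $G$ be a finite graph that agrees with $\Gamma$ between the levels $s(p_0)$ and $s(p_R)$. That is, $G$ contains this part of $\Gamma$ as an induced subgraph, attached to the rest of $G$ only at its two ends. If $G$ is not acyclic, then
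$$
\max_{0\le i\le R}\ell_i\le C\min_{0\le i\le R}\ell_i .
$$

*Proof.* We have $|\ell_{i+1}-\ell_i|\le2$. Discard the indices with $3\min(i,R-i)<\ell_i/6+10$. This changes the maximum and the minimum by bounded factors, and if no index remains the assertion is immediate. The remaining indices form an interval. For these, a cap from $p_i$ to $q_i$, and all the sites used below, lie where $G$ agrees with $\Gamma$.

By Lemma 5.1, at the first remaining index we may pass to a non-acyclic graph in which the channel is cut along a cap. The part of $\Gamma$ beyond the cap is intact and has no edges leading behind it. We show how to advance such a cut from index $i$ to index $i+1$.

**Detaching one layer.** Let $r_0=p_i,\dots,r_k=q_i$ be the cap, and put $v_j=r_j+[2,0]$. The lowest sites beyond the cap, one in each column, form a path $Z$. From $v=v_j$ to $v_{j+1}$ this path is
$$
\begin{array}{ll}
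\text{flat:}& v,\quad v+[1,1],\quad v+[0,2];\\
\text{rising:}& v,\quad v+[1,1],\quad \underline{v+[2,2]},\quad v+[1,3];\\
\text{falling:}& v,\quad \underline{v+[1,1]},\quad v+[0,2],\quad v+[-1,3].
\end{array}
$$
The underlined vertex is the *apex* of the kink.

At a distance of $a$ columns from either end, the level of $Z$ differs from that of the end by at most $(a+4)/3$. A wall moves by one column in three levels. It follows that all of $Z$ belongs to $\Gamma$, except for the sites removed on account of $p_{i+1}$ and $q_{i+1}$.

Remove every $v_j+[2,0]$. If $v_j$ is present, this is a fold by $v_j$. If $v_j$ is absent, it is adjacent to $p_{i+1}$ or $q_{i+1}$. Then $v_j+[2,0]$ is adjacent to the same point and is already absent.

Now the only edges from $Z$ to the rest of the graph start at apexes. Decide all the apexes. An apex equal to $p_{i+1}$ or $q_{i+1}$ counts as occupied, and an apex that is otherwise absent counts as deleted. What remains of $Z$ is a union of paths, each of which is a connected component. Choose a non-acyclic outcome and discard these components. By Lemma 2.1(b),(e), none of them has $1$ vertex modulo $3$.

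**The new cap.** Say that a kink *moves right* if it is rising with deleted apex, or falling with occupied apex. Otherwise it *moves left*. A wall moves right if its next step is $u$, and left if its next step is $U$.

A step from $r$ to $r'$ produces the point $r+[3,1]$ if it is flat or moves right. It produces $r'+[3,-1]$ if it moves left. Add $p_{i+1}$ if the first wall moves left, and $q_{i+1}$ if the second wall moves right.

In each column the lowest surviving site has gone up by two levels. It has gone up by two more in the columns of the $v_j$ and in the column of the outer neighbour of each occupied apex. Comparing with the three shapes above, we see that the listed points form a cap from $p_{i+1}$ to $q_{i+1}$, and that the graph is now cut along this cap. Each kink keeps its type and moves one place. This description requires that two adjacent kinks never move towards each other, which is verified below.

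**Gaps.** Call the kinks and the two walls *objects*. A *gap* is the run of $j\ge0$ flat steps between two consecutive objects. Its length becomes $j-1$ if the two objects move towards each other, and $j+1$ if they move apart. Otherwise it stays the same.

The discarded path in this gap has $2j+1+\eta+\eta'$ vertices whenever this number is positive. The contributions $\eta,\eta'$ of the two objects are as follows.

| object | moving into the gap | moving away from the gap |
|---|---|---|
| rising kink on the left, or falling kink on the right | $0$ | $-1$ |
| falling kink on the left, or rising kink on the right | $0$ | $+1$ |
| the wall $(p_i)$ | $-3$ | $-1$ |
| the wall $(q_i)$ | $-3$ | $-2$ |

A gap cannot shrink when $3\mid j$. Indeed, the discarded path would then have $1$ vertex modulo $3$. The only case not covered by this count is $j=0$ next to a wall. There, a wall moving into the gap occupies the first interior vertex of the kink, and this makes the kink move away. In particular, adjacent kinks never move towards each other.

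Similarly, a gap cannot grow when $j\ge2$ and $2j+\eta+\eta'\equiv0\pmod 3$. This excludes one residue class of $j$, which depends only on the two objects.

Hence a gap of initial length $j_0$ always has length between $j_0-2$ and $j_0+4$.

Let $\kappa$ be the number of kinks, which is constant. Then $\ell_i=3\kappa+2\sum j$, where the sum is over the $\kappa+1$ gaps. So $\kappa\le\min\ell_i/3$, and $\ell_i$ varies by at most $12(\kappa+1)$. The lemma follows. ∎

### 5.3 The sharp bound

**Theorem 5.3.** For all $m,n\ge3$, the torus $T=\mathbb Z_m\times\mathbb Z_n$ satisfies
$$
\log b(T)\le C\max(m,n).
$$

*Proof.* We return to the coordinates $(x,y)$. Assume $m\le n$. We may also assume that $m$ is large, since $b(T)\le2^{mn}$.

**Step 1: a cut.** Fix a site. Decide its lower, left, right and upper neighbours in this order, stopping when one is occupied. If all four are deleted, the site is isolated. We obtain at most four terms, each containing a particle, which we move to the origin. The sites deleted so far have height at most $0$.

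If $p$ is a particle, the site $p+(1,1)$ has only the two neighbours $p+U$ and $p+u$. Decide $p+U$. If it is deleted, then $p+(1,1)\Rightarrow p+u$. In this way we grow a path $\alpha$ of particles up and to the right, with two outcomes at each step. After a step $u$, the site $(\text{new particle})+(1,-1)$ has been deleted. This is exactly the extra deletion along the wall $(q_i)$ in Sect. 5.2. By the mirror procedure we grow a path $\beta$ up and to the left.

Always extend the path whose end is lower. Stop when the horizontal distance between the two ends, measured on the far side of the torus, is first at most $60$. Their heights then differ by at most $2$. Next extend only $\alpha$, by at most $21$ steps, until the levels of the two ends differ by at most $1$. Join the ends by Lemma 5.1.

Altogether there are $2^{O(m)}$ outcomes. In each of them, $\alpha$, the cap and $\beta$ form a frontier $w_0$ winding once around the torus. Let $g_0$ be its function. The word $w_0$ has:

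- one ascending part, in the letters $u,U$;
- one descending part, in the letters $d,D$ and $\tau=O(1)$ letters $e$.

Both parts have width at least $m/5-O(1)$.

The removed sites cut the torus. The remaining graph is therefore a subset $G$ of the cylinder, lying above $w_0$ and below the copy of the cut translated by $(0,n)$. It contains all sites of $R(g_0)$ with $y\le g_0(x)+n-O(1)$.

**Step 2: rules without $V$.** At a valley $eU$ we now decide $(1,2)$ instead of using rule 5. If it is deleted, then $(0,2)\Rightarrow(0,3)$. This gives the two outcomes $Ue$ and $uee$. Combining this with rules 5–7, we have
$$
e^ju\to e^{j-1}U,\qquad eU\to Ue\ \text{ or }\ uee,\qquad eeU\to ueee,\qquad eeeU\to Ueee .
$$
Regard each of the original letters $e$ as a *block*. A block always consists of at most three letters $e$, and it may disappear. It can be moved past a letter $u$ or $U$ with at most two outcomes, leaving one letter $u$ or $U$ behind.

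Each such crossing raises the right end of the block. So there are $O(n)$ block crossings along a branch. All other crossings use rules 1, 2, 3 and 8. Call the second outcome of rule 8 a *conversion*.

**Step 3: the sweep.** We keep the frontier in the form of one descending and one ascending part, and use two kinds of round.

- Move the last descending letter or block through the whole ascending part.
- Move the first ascending letter through the whole descending part.

Extra letters created by conversions are moved along in the same round. A conversion produces only $u$ and $d$, and only a block can turn $u$ back into $U$. Hence at most $2^{\tau+1}$ letters or blocks travel in a round, and $g$ rises by $O(1)$ in every column.

The first kind of round moves the valley left by at most $3$ columns. The second kind moves it right by at most $2$. We choose between them so that the valley stays within two columns of $x=0$.

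The total width of the letters $d,D$ never changes. So the peak also stays within $O(1)$ columns of its initial position. If $\nu$ conversions have occurred, the total drop of the descending part has increased by
$$
3\nu+O(1).\tag{5.1}
$$

Put $\Delta(x)=g_0(x)+n-g(x)$. Stop after the first round at which $\min\Delta\le R_1$. Here the constant $R_1$ is chosen so large that all steps satisfy the hypothesis of Lemma 4.1, and that $\min\Delta\ge100$ at the end.

**Step 4: the surviving branches.** Suppose that the final graph $G_w$ is not acyclic. Apart from $O(1)$ columns, the circle $\mathbb Z_m$ splits into $O(1)$ intervals of two types. On the first type, both $w$ and the upper cut consist of letters $u,U$. On the second type, both consist of letters $d,D$.

Over such an interval $J$, the graph $G_w$ is a channel as in Sect. 5.2, or the mirror image of one. Both walls have slopes between $1/2$ and $2$ in absolute value. Their vertical distance $\Delta$ is therefore comparable to their distance $\ell$ at equal level. Lemma 5.2 gives
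$$
\max_J\Delta\le C\min_J\Delta .
$$
If $J$ is shorter than a constant multiple of $\min_J\Delta$, this inequality is already clear, because $\Delta$ is $4$-Lipschitz.

Start from a column where $\Delta\le R_1$ and pass through the $O(1)$ intervals. We obtain $\Delta=O(1)$ everywhere. This has two consequences.

First, $G_w$ has $O(m)$ vertices, so $b(G_w)\le2^{O(m)}$. Second, the drop of the descending part is within $O(1)$ of its initial value. By (5.1), only $O(1)$ conversions have occurred.

A surviving branch is determined by the outcomes of its $O(n)$ block crossings and by the positions of $O(1)$ conversions among its $O(mn)$ steps. Hence
$$
b(T)\le2^{O(m)}\cdot2^{O(n)}(mn)^{O(1)}\cdot2^{O(m)}\le\exp(Cn).\qquad∎
$$

## 6 Examples

We show that Theorem 5.3 has the right order, and that the interval $[1/5,1/4]$ cannot be reduced. The states used here are instances of Jonsson's cross-cycles [13].

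Put $\mu(x,y)=2x+y$. Let $S\subset\mathbb Z$ be a set whose successive gaps are $4$ or $5$, and let $\sigma_S=\mu^{-1}(S)$. Neighbouring sites differ in $\mu$ by $1$ or $2$. Hence $\sigma_S$ is a maximal independent set, and no edge joins two of the pairs $\{v,\ v-(0,1)\}$, $v\in\sigma_S$.

On a torus where $\sigma_S$ is periodic, let $\Omega$ be the empty state and put
$$
\xi_S=\prod_{v\in\sigma_S}\bigl(a_v^*-a_{v-(0,1)}^*\bigr)\,\Omega .
$$
This vector lies in the hard-core subspace, and
$$
Q\xi_S=0,\qquad Q^*|\sigma_S\rangle=0,\qquad\langle\sigma_S|\xi_S\rangle=\pm1.\tag{6.1}
$$
So $\xi_S$ represents a nonzero homology class.

**Corollary 6.1.** There are constants $\varepsilon,C>0$ such that, for all large $L$,
$$
\exp(\varepsilon L)\le b(\mathbb Z_L\times\mathbb Z_L)\le\exp(CL).
$$

*Proof.* The upper bound is Theorem 5.3. For the lower bound, take all $L$-periodic sets $S$ as above that contain $0$. They correspond to the compositions of $L$ into parts $4$ and $5$, so there are exponentially many.

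If $\langle\sigma_{S'}|\xi_S\rangle\ne0$, then $S'$ is obtained from $S$ by lowering some elements by $1$. The element $0$ is not lowered, because $0\in S'$ and $1\notin S$. Order the sets by the sum of their elements in $[0,L)$. The pairing matrix is then triangular with nonzero diagonal. By (6.1), the classes of the $\xi_S$ are linearly independent. ∎

We now pass to the infinite system in the framework of [16]. On the CAR algebra of $\mathbb Z^2$, the local charges $a_v\Pi_v$ define the nilpotent superderivation
$$
\delta(A)=\sum_v[a_v\Pi_v,A]_\gamma
$$
on local elements $A$, where $[\cdot,\cdot]_\gamma$ is the graded commutator. A state $\varphi$ is *supersymmetric* if $\varphi\circ\delta=0$.

Let $G_j$ be finite sets with $|\partial G_j|/|G_j|\to0$. Let $\rho_j$ be a density matrix supported on the zero-energy space of $G_j$. Extend it by the empty state outside $G_j$, and average it over the translations that take a site of $G_j$ to the origin. We call any weak-$*$ cluster point of these averages a *limit ground state*.

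**Corollary 6.2.** For every such sequence $G_j$,
$$
\lim_{j\to\infty}\frac{\log\max\{1,b(G_j)\}}{|G_j|}=0 .
$$
Every limit ground state is translation invariant and supersymmetric. The set of densities $\varphi(a_0^*a_0)$ of limit ground states is exactly $[1/5,1/4]$.

*Proof.* The first statement follows from Theorem 4.3. Translation invariance follows from $|\partial G_j|/|G_j|\to0$.

If a translate of a local element $A$ lies well inside $G_j$, then $\delta$ acts on it as the graded commutator with the supercharge of $G_j$. The expectation of this commutator in $\rho_j$ is zero. All but a vanishing fraction of the translates are of this kind, so $\varphi\circ\delta=0$.

By Theorem 4.3, the density of $\varphi$ lies in $[1/5,1/4]$.

Conversely, let $\theta\in[1/5,1/4]$, and take $S=\{\lfloor i/\theta\rfloor:i\in\mathbb Z\}$. Let $\sigma_j=\sigma_S\cap[-j,j]^2$, and let $G_j$ be the union of the sets $N[v]$ with $v\in\sigma_j$. Then $G_j$ differs from the square only within distance one of its boundary, and $\sigma_j$ is a maximal independent set of $G_j$. The relations (6.1) hold with $\sigma_j$ in place of $\sigma_S$. Hence $G_j$ has a zero-energy state with $|\sigma_j|$ fermions, and $|\sigma_j|/|G_j|\to\theta$. ∎

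## 7 Summary

The square lattice is not superfrustrated in any geometry. Its zero-energy states have vanishing entropy per site for every boundary condition, and their limiting densities fill exactly the interval $[1/5,1/4]$. The argument uses one structural fact: a bounded integer, essentially the number of descending steps of a frontier, increases whenever the sweep departs from its regular outcome.

Two questions remain open. First, we do not know whether the logarithm in Theorem 4.3 can be removed for all planar regions, as it can for rectangular tori. Second, our results concern exact zero-energy states and their limits. They do not count states of small positive energy. It is therefore still open whether the thermal entropy per site tends to zero with the temperature, and whether every translation-invariant supersymmetric state of the hard-core system has density in $[1/5,1/4]$.
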